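\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand\prf{\textit{Proof. }}
\newcommand\qed{\hfill$\square$}
\newtheorem{thr}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand\floor[1]{{\lfloor#1\rfloor}}
\newcommand\ceil[1]{{\lceil#1\rceil}}
\newcommand{\lea}{<^+}
\newcommand{\gea}{>^+}
\newcommand{\eqa}{=^+}
\newcommand\m{{\mathbf m}}
\newcommand\K{{\mathbf K}}
\newcommand\I{{\mathbf I}}
\renewcommand\d{{\mathbf d}}
\newcommand\D{{\mathbf D}}
\newcommand\w{{\mathbf w}}
\newcommand\od{\overline{\mathbf d}}
\newcommand\oD{\overline{\mathbf D}}
\newcommand\ch{{\mathcal H}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\FS{\Sigma^*}
\newcommand\IS{\Sigma^\infty}
\newcommand\Dom{\mathrm{Dom}}

\begin{document}

\title{The Optimal Error Term of the Outlier Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
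\maketitle

\begin{abstract}
Epstein's outlier theorem says that if all members of a finite set $D$ have randomness deficiency at most $\ell$, then $\log|D|$ is at most $\ell$ plus the information that $D$ has with the halting sequence $\ch$, up to an error term. The known error terms grow with the size of $D$ and with this information. We reduce the error to $\K(\ell|D)+\K(\ell|\ch)+O(1)$, and we show that a computable function $e(\ell)$ can serve as the error if and only if $\sum_\ell 2^{-e(\ell)/2}$ converges. The same criterion holds for the Epstein--Levin theorem. We also obtain the optimal failure probability for sampling methods that need not halt.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An observation is called an outlier when the model that is supposed to explain it makes it implausible. Algorithmic information theory turns this into a number. If the model is a computable semi-measure $P$ over $\N$, then the \textit{deficiency of randomness} of $a\in\N$ is $\d(a|P)=\log(\m(a)/P(a))$, where $\m$ is the universal probability. It counts the bits saved by the shortest description of $a$ over the code that $P$ assigns to it.

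Epstein \cite{Epstein21} showed that a large set can avoid outliers only by having much information $\I(D:\ch)=\K(D)-\K(D|\ch)$ with the halting sequence $\ch$. Write
\[
\w(D)=\sum_{a\in D}\m(a)/P(a),\qquad i=\I(D:\ch),
\]
and note that $\log\w(D)\gea\log|D|$. His outlier theorem, with the constants of \cite[Corollary 2]{Epstein21}, states that for $s\in\N$ with $s<\log\w(D)$,
\begin{equation}
\label{eq:old1}
s\lea\max_{a\in D}\d(a|P)+i+2\K(s)+6\K(i).
\end{equation}
For fixed $P$ and $|D|=2^s$, his later work \cite{Epstein22b,Epstein23} gives
\begin{equation}
\label{eq:old2}
s<\max_{a\in D}\d(a|P)+i+\K(s)+O(\log\K(s)+\K(i)).
\end{equation}
We show that the error can be bounded without reference to $s$ or $i$.\\

\noindent\textbf{Theorem.}
\textit{Relativized to a computable semi-measure $P$ over $\N$, for every finite $D\subset\N$ and every integer $\ell\geq\max_{a\in D}\d(a|P)$,
\[
\log\w(D)\lea\ell+\I(D:\ch)+\K(\ell|D)+\K(\ell|\ch).
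\]}

The error is at most $2\K(\ell)+O(1)$, however large $D$ is. For example, take $P$ uniform on the $n$-bit strings and condition everything on $n$. Every set $D$ of incompressible $n$-bit strings then has $\log|D|\lea\I(D:\ch)$, with no logarithmic loss. The theorem implies both (\ref{eq:old1}) and (\ref{eq:old2}), with the coefficient of $\K(i)$ lowered to 2. We prove it in a more general form that also counts the outliers.

Our second result determines exactly which computable functions of $\ell$ are valid error terms.\\

\noindent\textbf{Theorem.}
\textit{Let $e:\N\rightarrow\N$ be computable. The inequality
\[
\log\w(D)\lea\ell+\I(D:\ch)+e(\ell)
\]
holds for every computable probability measure $P$, every finite $D$ and every natural $\ell\geq\max_{a\in D}\d(a|P)$, with a constant depending on $P$ and $e$, if and only if $\sum_\ell2^{-e(\ell)/2}<\infty$.}\\

Thus an error of $2\log\ell+2\log\log\ell$ is too small, while $2\log\ell+3\log\log\ell$ is enough. We also show that the coefficient 2 of $\K(i)$ cannot be lowered. The same upper bound and the same criterion hold for the theorem of Epstein and Levin that sets have simple members.

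The method also applies to algorithms that try to produce $2^n$ distinct points and may fail to do so. For these, the best known bound on the probability of a sample without outliers was $O(k2^{-k})$ \cite{Epstein22a}. We remove the factor $k$. Here $\od_n$ is the probability bounded deficiency used in that paper, recalled in Section \ref{sec:discrete}.\\

\noindent\textbf{Theorem.}
\textit{For a partial sampling method $A$, the probability that $A(n)$ succeeds and $\max_{a\in A(n)}\od_n(a|P)\leq n-k$ is $O(2^{-k})$. The same holds for samples of infinite sequences.}\\

An example in \cite{Epstein22a} shows that $2^{-k}$ is the right order.

\subsection{Binary Predicates}

The second topic of \cite{Epstein21} is the complexity of the simplest total predicate that agrees with a finite table $\gamma$. The bound there has an unspecified logarithmic error, which we make explicit.\\

\noindent\textbf{Theorem.}
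\textit{If $k$ is the least complexity of a complete extension of a finite binary predicate $\gamma$, then
\[
k\lea|\Dom(\gamma)|+\I(\gamma:\ch)+\K(k|\gamma)+\K(k|\ch).
\]}

\section{Related Work}

Background on prefix complexity and randomness tests can be found in \cite{LiVi08}. The conservation laws that prevent algorithms from creating information about $\ch$ are due to Levin \cite{Levin74,Levin84}.

The outlier theorem descends from the theorem of Epstein and Levin \cite{EpsteinLe11,Levin16}, which builds on a covering argument of Vereshchagin and Vit\'anyi \cite{VereshchaginVi10}. A game proof appears in \cite{MuchnikShVy12}. The route taken in \cite{EpsteinLe11,Levin16,Epstein21} has two stages. A hitting set is built for a simple measure under which $D$ is typical, which gives a bound in terms of the stochasticity $\Lambda(D)$. Then $\Lambda(D)$ is bounded by $\I(D:\ch)$ using a left-total machine. Both stages lose logarithmic terms. Inequality (\ref{eq:old2}) comes from combining \cite[Lemma 2]{Epstein23} with \cite[Lemma 10]{Epstein21} in this way. A count of the outliers in a set of size $2^s$, with error $O(\log s)$, is in \cite{Epstein22b}.

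We keep the idea of enumerating a hitting set, but build it directly against $\m$ with a threshold rule, so that stochasticity is not needed. The rule is analyzed by the charging argument familiar from greedy set covering \cite{Chvatal79}.

For sampling methods that succeed with probability 1, a doubly exponential tail is proved in \cite{Epstein22a}. That paper also introduces partial sampling methods and shows that no such tail holds for them.

Our lower bound starts from a game of G\'acs \cite{Gacs83}, in the form given by Andreev \cite[Theorem 2(ii)]{Andreev17}. From it we borrow the strategy of placing small weights where the opponent has not yet played, and the dyadic count of the opponent's weights. That game leads to the criterion $\sum 2^{-e}<\infty$ for busy beaver functions, and Vovk \cite{Vovk26} has derived from it the same criterion for the universal measure of non-quasi-stochastic objects. The exponent $e/2$ in our criterion comes from a further step, which averages over all rounds of the game and all scales at once.

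\section{Conventions}
\label{sec:conv}

The sets of finite and infinite binary sequences are $\FS$ and $\IS$, and $\lambda$ is the uniform measure on $\IS$. Logarithms are binary. The value $[A]$ is 1 if $A$ is true and 0 if it is false. Integers, tuples and finite sets are identified with their codes. The symbols $\lea$, $\gea$ and $\eqa$ denote relations that hold up to an additive constant.

We fix a universal prefix-free machine $U$, with complexity $\K(x|y)$ and halting sequence $\ch$. The universal probability is $\m(x)=\sum_p[U(p)=x]2^{-\|p\|}$, and $\m(D)=\sum_{a\in D}\m(a)$. A semi-measure is a nonnegative function with sum at most 1. We use the following standard facts \cite{LiVi08}.
\begin{itemize}
\item (Coding theorem.) $-\log\m(x)\eqa\K(x)$. If a semi-measure $f(\cdot|y)$ is lower semi-computable uniformly from $y$, then $\K(x|y)\lea-\log f(x|y)$. The condition $y$ may include $\ch$.
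\item $\K(x,y|z)\lea\K(x|z)+\K(y|x,z)$.
\item $\K(x,\K(x))\eqa\K(x)$.
\item $\K(n)\lea\log n+2\log\log n$ for $n\geq2$.
\end{itemize}
The information $\I(x:\ch)=\K(x)-\K(x|\ch)$ is an integer, and $\I(x:\ch)\gea0$. By the coding theorem and Kraft's inequality,
\begin{equation}
\label{eq:kraft}
\sum_x\m(x)2^{\I(x:\ch)}=O(1).
\end{equation}

For any computable $P:\N\rightarrow\R_{\geq0}$ we define $\d(a|P)$ and $\w(D)$ as in the introduction, with $\d(a|P)=\infty$ when $P(a)=0$. If $P$ is a semi-measure, then $\d(a|P)\gea0$. A statement is \textit{relativized to $P$} if $U$ is given a program for $P$ as a condition. Its constants then do not depend on $P$. For a fixed $P$, relativizing changes each complexity by at most a constant.

A family of sets $G_a\subseteq\IS$ is \textit{effectively open} if, given $a$, one can enumerate cylinders whose union is $G_a$. For a set $S$ of indices, $G_S=\bigcup_{a\in S}G_a$. We think of points of $\IS$ as the random seeds of an algorithm.

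\section{Covering}
\label{sec:cover}

All of our upper bounds come from the next lemma. Think of $W(a)$ as the price of $a$. We buy $a$ as soon as the uncovered part of $G_a$ is worth more than this price.\\

\begin{lmm}
\label{lmm:cover}
Let $(G_a)_{a\in\N}$ be effectively open and let $W:\N\rightarrow\R_{\geq0}$ be computable. Uniformly in programs for $G$ and $W$, one can enumerate a set $S\subseteq\N$ such that
\begin{enumerate}
\item[(i)] $\sum_{a\in S}W(a)\leq\lambda(G_S)$,
\item[(ii)] $\lambda(G_a\setminus G_S)\leq W(a)$ for every $a$.\\
\end{enumerate}
\end{lmm}

\prf
Let $G_{a,t}$ be the finite union of cylinders enumerated into $G_a$ by stage $t$. Let $W_t(a)\geq W(a)$ be computable rationals that converge to $W(a)$. We maintain a finite union of cylinders $C$, empty at the start. Each stage examines one index, and each index is examined infinitely often. If $a$ is examined at stage $t$, is not yet in $S$, and satisfies
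\[
\lambda(G_{a,t}\setminus C)>W_t(a),
\]
then we put $a$ into $S$ and replace $C$ by $C\cup G_{a,t}$.

Such a step raises $\lambda(C)$ by more than $W(a)$, and $C\subseteq G_S$ at all times. This proves (i). If (ii) failed for $a$, then $a\notin S$, and for all large $t$ we would have
\[
\lambda(G_{a,t}\setminus C)\geq\lambda(G_{a,t}\setminus G_S)>W_t(a).
\]
So $a$ would enter $S$, a contradiction.\qed

\subsection{Sets with Few Outliers}

The function $P$ in the following theorem need not be a semi-measure.\\

\begin{thr}
\label{thr:main}
Relativized to a computable $P:\N\rightarrow\R_{\geq0}$, let $D\subset\N$ be finite, $\ell\in\Z$, $j\in\N$, and $L=\{a\in D:\d(a|P)\leq\ell\}$. If $|D\setminus L|<2^j$, then
\[
\log\w(L)\lea\ell+j+\I(D:\ch)+\K(\ell,j|D)+\K(\ell|\ch).
\]
\end{thr}

\noindent\textit{Informal Proof.} We cover the sets that $U$ outputs, charging $2^\ell P(a)$ for the element $a$. By (i), every element bought is an outlier of level $\ell$. By (ii), the uncovered sets have small total probability, even when each is weighted by $\w$. The halting sequence recognizes these sets, so it compresses them.

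\prf

\noindent\textit{1. The covering.}
Consider the following randomized algorithm. It reads from its seed a $U$-program for a triple $(F,r,u)$, where $F\subset\N$ is finite, $r\in\Z$ and $u\in\N$. Using further bits, it keeps each member of $F$ independently with probability $2^{-u}$. It outputs $r$ and the set of members kept. Let $G^r_a$ be the set of seeds for which the output consists of $r$ and a set containing $a$.

For each $r$, apply Lemma \ref{lmm:cover} to $(G^r_a)_a$ with $W(a)=2^rP(a)$. This gives uniformly enumerable sets $S_r$.

\noindent\textit{2. The members of $S_r$ are outliers.}
The sets $\bigcup_aG^r_a$ are disjoint for different $r$. Therefore, by (i),
\[
a\mapsto\sum_r[a\in S_r]\,2^rP(a)
\]
is a lower semi-computable semi-measure. So there is a constant $c\in\N$ such that
\begin{equation}
\label{eq:marked}
\d(a|P)>r-c\quad\text{for all $r$ and all }a\in S_r.
\end{equation}

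\noindent\textit{3. The uncovered sets are rare.}
For $a\notin S_r$, property (ii) reads
\[
\sum_{F\ni a}\sum_u\m(F,r,u)\,2^{-u}(1-2^{-u})^{|F\cap S_r|}\leq2^rP(a),
\]
with $0^0=1$. If $|F\cap S_r|<2^u$, then $(1-2^{-u})^{|F\cap S_r|}>1/3$. Keep only these terms, multiply by $\m(a)/P(a)$, and sum over all $a\notin S_r$ with $P(a)>0$. Since $\sum_a\m(a)\leq1$, we find that
\[
f(F,u|r)=\tfrac13\,[\,|F\cap S_r|<2^u]\,2^{-r-u}\,\m(F,r,u)\,\w(F_r)
\]
is a semi-measure in $(F,u)$, where
\[
F_r=\{a\in F\setminus S_r:P(a)>0\}.
\]

\noindent\textit{4. Compression by $\ch$.}
The halting sequence decides $S_r$ and the condition $P(a)>0$. Hence $f(\cdot|r)$ is lower semi-computable from $r$ and $\ch$.

Put $r=\ell+c$. By (\ref{eq:marked}), $S_r$ is disjoint from $L$. Thus $|D\cap S_r|<2^j$ and $L\subseteq D_r$. The coding theorem applied to $f(D,j|r)$ gives
\[
\K(D,j|\ell,\ch)\lea\ell+j+\K(D,\ell,j)-\log\w(L).
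\]
The theorem follows by combining this with
\begin{align*}
\K(D|\ch)&\lea\K(\ell|\ch)+\K(D,j|\ell,\ch),\\
\K(D,\ell,j)&\lea\K(D)+\K(\ell,j|D).
\end{align*}\qed\\

The case $j=0$ is the first theorem of the introduction.\\

\begin{cor}
\label{cor:main}
Relativized to a computable $P:\N\rightarrow\R_{\geq0}$, for finite $D$ and integer $\ell\geq\max_{a\in D}\d(a|P)$,
\[
\log\w(D)\lea\ell+\I(D:\ch)+\K(\ell|D)+\K(\ell|\ch).
\]
\end{cor}

Suitable choices of $\ell$ give stronger forms of (\ref{eq:old1}) and (\ref{eq:old2}).\\

\begin{cor}
\label{cor:compare}
Relativized to a computable semi-measure $P$, let $D$ be finite and nonempty, and let $i=\I(D:\ch)$.
\begin{enumerate}
\item[(a)] For every integer $s\leq\log\w(D)$,
\[
s\lea\max_{a\in D}\d(a|P)+i+2\K(s)+2\K(i).
\]
\item[(b)] For $s=\floor{\log|D|}$ and $h=i+\K(s|\ch)$,
\[
s\lea\max_{a\in D}\d(a|P)+h+2\K(h).
\]
\end{enumerate}
\end{cor}

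\prf
Let $c\in\N$. For (a), put $\ell=s-i-2\K(s)-2\K(i)-c$. Then $\K(\ell)\lea\K(s)+\K(i)+\K(c)$.

For (b), put $\ell=s-h-2\K(h)-c$. Since $s$ is computable from $D$,
\begin{align*}
\K(\ell|D)&\lea\K(h)+\K(c),\\
\K(\ell|\ch)&\lea\K(s|\ch)+\K(h)+\K(c).
\end{align*}
In both cases, if $\max_{a\in D}\d(a|P)\leq\ell$, then Corollary \ref{cor:main} gives $s\lea s-c+2\K(c)$. This is false for a large enough constant $c$.\qed\\

Part (b) implies (\ref{eq:old2}), because $\K(s|\ch)\lea\K(s)$ and hence $\K(h)<\K(i)+O(\log\K(s))$. Next we count outliers, again with no error term in the size of $D$.\\

\begin{cor}
\label{cor:count}
Relativized to a computable semi-measure $P$, let $D$ be finite and nonempty, $\ell\in\N$, and $h=\I(D:\ch)+\K(\ell|D)+\K(\ell|\ch)$. The number of $a\in D$ with $\d(a|P)>\ell$ is at least
\[
\left\lfloor|D|\,2^{-\ell-h-\K(h)-O(1)}\right\rfloor.
\]
\end{cor}

\prf
Let $s=\floor{\log|D|}$ and $j=s-\ell-h-\K(h)-c$. Since $h\gea0$, we have $j<s$ when $c$ is large. It is enough to show that, for a large constant $c$, there are at least $2^j$ outliers whenever $j\geq0$.

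Suppose there are fewer. Then $|L|\geq|D|/2$, so $\log\w(L)\gea s$. Also $\K(\ell,j|D)\lea\K(\ell|D)+\K(h)+\K(c)$. Theorem \ref{thr:main} gives $s\lea s-c+\K(c)$, which is false for large $c$.\qed\\

The constant function $P=1$ gives a sharp form of the Epstein--Levin theorem.\\

\begin{cor}
\label{cor:el}
For finite nonempty $D\subset\N$ and natural $k\leq\min_{a\in D}\K(a)$,
\[
k\lea-\log\m(D)+\I(D:\ch)+\K(k|D)+\K(k|\ch).
\]
\end{cor}

\prf
For $P=1$ we have $\w(D)=\m(D)$ and $\d(a|P)\eqa-\K(a)$. Apply Corollary \ref{cor:main} with $\ell=-k+O(1)$.\qed

\section{Games}
\label{sec:games}

We now construct sets that have no outliers and as little information with $\ch$ as possible. Alice plays against the enumeration of $\m$. In each round she puts a small weight on the set of elements whose probability is still low. She then waits until $\m$ has raised enough members of the sets she has played. We show that $\m$ cannot afford to answer in every round.\\

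\begin{lmm}
\label{lmm:game}
Let $(n_c)_{c\geq1}$ be a computable sequence of positive integers, and split $\N$ into consecutive intervals $V_c$ with $|V_c|=2^{n_c}$. Let $e_c(k)\in\N$ be computable in $c\geq1$ and $0\leq k<n_c$, with
\begin{equation}
\label{eq:diverge}
\sum_{k<n_c}2^{-e_c(k)/2}\geq2^{2c+5}.
\end{equation}
Then for every $c$ there are $D\subseteq V_c$ and $0\leq k<n_c$ such that $|D|\geq|V_c|/2$, $\max_{a\in D}\m(a)\leq2^{-k}$, and
\[
\I(D:\ch)\lea k-e_c(k)-3c.
\]
The additive constant does not depend on $c$.\\
\end{lmm}

\prf

\noindent\textit{1. Alice's strategy.}
Let $\m_t$ be computable rational approximations that increase to $\m$. Alice plays one game for each $c$, in parallel, and lower computes a function $q$ on finite sets. Fix $c$, and write $n=n_c$, $T=2^n$ and $\varphi(k)=2^{k-e_c(k)}$. Throughout, $k$ ranges over $\{0,\dots,n-1\}$. For nonempty $D\subseteq V_c$ let
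\[
\Phi_t(D)=\max\{\varphi(k):\m_t(a)\leq2^{-k}\text{ for all }a\in D\}.
\]
The value $k=0$ always qualifies. Define $\Phi(D)$ in the same way with $\m$ in place of $\m_t$. Then $\Phi_t(D)=\Phi(D)$ for all large $t$.

Let $t_0=0$. In round $\tau=1,\dots,T$, Alice adds $2^{-c}/T$ to $q(D_\tau)$, where
\[
D_\tau=\{a\in V_c:\m_{t_{\tau-1}}(a)\leq2^{1-n}\}.
\]
Note that $|D_\tau|\geq2^{n-1}$. She then waits for the first stage $t_\tau>t_{\tau-1}$ at which
\begin{equation}
\label{eq:wait}
\frac1T\sum_{\sigma\leq\tau}\Phi_{t_\tau}(D_\sigma)\leq2^{4c}.
\end{equation}
Game $c$ uses weight at most $2^{-c}$, so $q$ is a lower semi-computable semi-measure.

In steps 2 to 4 we assume that all $T$ waits end, and derive a contradiction.

\noindent\textit{2. Heavy rounds.}
Define $D_{T+1}$ by the same formula, so that $D_1\supseteq\dots\supseteq D_{T+1}$. For $1\leq u\leq T$ put $\beta_u=\m(D_u\setminus D_{u+1})$. Then $\sum_u\beta_u\leq1$. Call round $u$ \textit{$k$-heavy} if $\beta_u>2^{-k}$, and let $N_k$ be the number of such rounds. We have $N_k<2^k\leq T/2$. Moreover, $\sum_k2^{-k}[\beta_u>2^{-k}]\leq2\beta_u$ for each $u$, so
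\begin{equation}
\label{eq:budget}
\sum_k2^{-k}(N_k+1)\leq4.
\end{equation}

\noindent\textit{3. Light intervals.}
Call an interval of rounds $[\sigma,\tau]$ \textit{$k$-light} if it contains no $k$-heavy round. In that case every $a\in D_\sigma$ has $\m_{t_\tau}(a)\leq2^{-k}$. Indeed, either $a\in D_{\tau+1}$ and $\m_{t_\tau}(a)\leq2^{1-n}\leq2^{-k}$, or $a\in D_u\setminus D_{u+1}$ for some $u\in[\sigma,\tau]$ and $\m(a)\leq\beta_u\leq2^{-k}$.

Let $\psi(k)=\max_{k'\leq k}\varphi(k')$ and $\Delta_k=\psi(k)-\psi(k-1)\geq0$, with $\psi(-1)=0$. For a $k$-light interval we have just shown that $\Phi_{t_\tau}(D_\sigma)\geq\psi(k)$. A $k$-light interval is also $k'$-light for all $k'\leq k$. Hence, for all $\sigma\leq\tau$,
\[
\Phi_{t_\tau}(D_\sigma)\geq\sum_k\Delta_k\,\big[\,[\sigma,\tau]\text{ is $k$-light}\,\big].
\]
The rounds that are not $k$-heavy form at most $N_k+1$ runs, of total length at least $T/2$. A run of length $x$ contains at least $x^2/2$ intervals. By convexity, there are at least $T^2/(8(N_k+1))$ intervals that are $k$-light.

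\noindent\textit{4. Averaging.}
Average (\ref{eq:wait}) over $\tau$. Step 3, the Cauchy--Schwarz inequality and (\ref{eq:budget}) give
\begin{equation}
\label{eq:cs}
2^{4c}\geq\frac18\sum_k\frac{\Delta_k}{N_k+1}\geq\frac1{32}\Big(\sum_k\sqrt{2^{-k}\Delta_k}\Big)^2.
\end{equation}
On the other hand, $\varphi(k)\leq\sum_{k'\leq k}\Delta_{k'}$, so
\[
2^{-e_c(k)/2}=\sqrt{2^{-k}\varphi(k)}\leq\sum_{k'\leq k}2^{-(k-k')/2}\sqrt{2^{-k'}\Delta_{k'}}.
\]
Sum this over $k$, and use $\sum_{x\geq0}2^{-x/2}<4$ and (\ref{eq:diverge}). We get $\sum_k\sqrt{2^{-k}\Delta_k}\geq2^{2c+3}$. Now (\ref{eq:cs}) says that $2^{4c}\geq2^{4c+1}$, a contradiction.

\noindent\textit{5. The set $D$.}
So Alice waits forever in some round $\tau$. Then (\ref{eq:wait}) fails with $\Phi$ in place of $\Phi_{t_\tau}$. Summing over the distinct sets played in game $c$,
\[
\sum_Dq(D)\Phi(D)>2^{3c}.
\]
Since $q=O(\m)$, equation (\ref{eq:kraft}) gives $\sum_Dq(D)2^{\I(D:\ch)}=O(1)$. Hence one of these sets has $\log\Phi(D)\gea\I(D:\ch)+3c$. Take the $k$ that attains $\Phi(D)$.\qed

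\subsection{The Optimal Error Term}

In the setting of Lemma \ref{lmm:game}, define
\begin{equation}
\label{eq:P}
P(a)=2^{-c-n_c}\quad\text{for }a\in V_c.
\end{equation}
This is a computable probability measure. The set $D$ given by the lemma satisfies
\begin{equation}
\label{eq:D}
\log|D|\geq n_c-1,\qquad\max_{a\in D}\d(a|P)\leq c+n_c-k.
\end{equation}

\begin{thr}
\label{thr:opt}
For computable $e:\N\rightarrow\N$, the following are equivalent. The additive constants may depend on $e$ and $P$.
\begin{enumerate}
\item[(a)] $\sum_\ell2^{-e(\ell)/2}<\infty$.
\item[(b)] For every computable probability measure $P$, finite nonempty $D$, and natural $\ell\geq\max_{a\in D}\d(a|P)$,
\[
\log\w(D)\lea\ell+\I(D:\ch)+e(\ell).
\]
\item[(c)] Statement (b) holds with $\log|D|$ in place of $\log\w(D)$.
\item[(d)] For every finite nonempty $D$ and natural $k\leq\min_{a\in D}\K(a)$,
\[
k\lea-\log\m(D)+\I(D:\ch)+e(k).
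\]
\end{enumerate}
\end{thr}

\prf
If (a) holds, then $\K(\ell)\lea e(\ell)/2$ by the coding theorem. So Corollaries \ref{cor:main} and \ref{cor:el} give (b) and (d). Statement (b) implies (c), because $\log\w(D)\gea\log|D|$. It remains to refute (c) and (d) when the series diverges.

For (c), search for $n_c$ with
\[
\sum_{\ell=c+1}^{c+n_c}2^{-e(\ell)/2}>2^{2c+5},
\]
and put $e_c(k)=e(c+n_c-k)$. Take $P$ from (\ref{eq:P}), take $D$ and $k$ from Lemma \ref{lmm:game}, and let $\ell=c+n_c-k$. By (\ref{eq:D}), $\ell\geq\max_{a\in D}\d(a|P)$ and
\[
\log|D|\geq\ell+k-c-1\gea\ell+\I(D:\ch)+e(\ell)+2c.
\]
Since $c$ is arbitrary, (c) fails.

For (d), put $e_c=e$ and search for $n_c$ such that (\ref{eq:diverge}) holds strictly. The set $D$ from Lemma \ref{lmm:game} has $\K(a)\geq-\log\m(a)\geq k$ for all $a\in D$. Also $P(D)\geq2^{-c-1}$ for the measure (\ref{eq:P}), so $-\log\m(D)\lea c$. Therefore
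\[
k\gea-\log\m(D)+\I(D:\ch)+e(k)+2c,
\]
and (d) fails.\qed\\

For nondecreasing $e$, the proof shows that (b) and (c) already fail at the least admissible $\ell$. The theorem also shows that neither $\K(\ell|D)$ nor $\K(\ell|\ch)$ in Corollary \ref{cor:main} can be multiplied by a constant less than 1. Otherwise $e(\ell)=2\ceil{\log(\ell+2)}$ would be a valid error term, and its series diverges. The coefficient of $\K(i)$ in Corollary \ref{cor:compare} is optimal as well, whatever is charged for $\K(s)$.\\

\begin{cor}
\label{cor:coef}
There is a computable probability measure $P$ such that, for all constants $B\geq0$ and $0\leq b<2$, the quantity
\[
s-\max_{a\in D}\d(a|P)-i-B\K(s)-b\K(i)
\]
is unbounded above over finite sets $D$, where $s=\floor{\log|D|}$ and $i=\I(D:\ch)$.\\
\end{cor}

\prf
Apply Lemma \ref{lmm:game} with $e_c(k)=2\ceil{\log(k+2)}$ and computable $n_c$ satisfying (\ref{eq:diverge}). Take $P$ from (\ref{eq:P}). By (\ref{eq:D}),
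\[
s-\max_{a\in D}\d(a|P)\geq k-c-1\gea i+2\log(k+2)+2c.
\]
Since $0\lea i\lea k$ and $b<2$, we have $b\K(i)\lea2\log(k+2)$. Since $s\in\{n_c-1,n_c\}$, we have $\K(s)\lea\K(c)$, and so $B\K(s)\lea c$. The quantity is therefore at least $c-O(1)$.\qed

\section{Discrete Sampling}
\label{sec:discrete}

A \textit{partial sampling method} is a randomized algorithm $A$ with input $n\in\N$. It \textit{succeeds} if it halts with a set $A(n)$ of $2^n$ natural numbers. We assume nothing about the probability of success.

Let $P=(P_n)$ be a uniformly computable sequence of semi-measures. A \textit{probability bounded test} is a lower semi-computable function $t(a|n)\in[0,\infty]$ such that $P_n\{a:t(a|n)\geq x\}\leq1/x$ for all $n$ and all $x>0$. Following \cite{Epstein22a}, we let $\od_n(a|P)$ be the logarithm of such a test that is maximal up to a constant factor.\\

\begin{thr}
\label{thr:discrete}
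For every partial sampling method $A$ and every such $P$ there is a constant $c$ such that, for all $n,k\in\N$,
\[
\Pr\Big(A(n)\text{ succeeds},\ \max_{a\in A(n)}\od_n(a|P)\leq n-k\Big)\leq2^{-k+c}.
\]
If all $P_n$ equal one semi-measure $P$, then the same event with $\d(a|P)$ in place of $\od_n(a|P)$ has probability at most $2^{-k+\K(n,k)+c}$.\\
\end{thr}

\prf
Fix $n$ and $r\in\Z$. Let $G_a$ be the set of seeds on which $A(n)$ succeeds and contains $a$. Lemma \ref{lmm:cover} with $W(a)=2^rP_n(a)$ gives a set $S_{n,r}$, enumerable uniformly in $n$ and $r$. By (i),
\begin{equation}
\label{eq:small}
\sum_{a\in S_{n,r}}P_n(a)\leq2^{-r}.
\end{equation}
A successful seed whose sample misses $S_{n,r}$ lies in $2^n$ of the sets $G_a\setminus G_{S_{n,r}}$. Summing (ii) over $a$ therefore gives
\begin{equation}
\label{eq:miss}
\Pr(A(n)\text{ succeeds and misses }S_{n,r})\leq2^{r-n}.
\end{equation}

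Let $t(a|n)=\sup\{2^{r-1}:a\in S_{n,r}\}$, with $\sup\emptyset=0$. Given $x>0$, let $r_0$ be the least integer with $2^{r_0-1}\geq x$. By (\ref{eq:small}),
\[
P_n\{a:t(a|n)\geq x\}\leq\sum_{r\geq r_0}2^{-r}\leq1/x.
\]
So $t$ is a probability bounded test, and $\od_n(a|P)\gea r$ on $S_{n,r}$. The first claim is (\ref{eq:miss}) with $r=n-k+O(1)$.

For the second claim, (\ref{eq:small}) shows that
\[
a\mapsto\sum_{n,r}[a\in S_{n,r}]\,\m(n,r)\,2^rP(a)
\]
is a lower semi-computable semi-measure. Thus $\d(a|P)\gea r-\K(n,r)$ on $S_{n,r}$. Take $r=n-k+\K(n,k)+c$. Then $\K(n,r)\lea\K(n,k)+\K(c)$. So for a large constant $c$, every $a\in S_{n,r}$ has $\d(a|P)>n-k$. Now apply (\ref{eq:miss}).\qed\\

In \cite{Epstein22a} there is a partial sampling method that, with probability $\Omega(2^{-n})$, outputs $2^n$ strings that all have $\od_n=O(1)$. This matches the first bound at $k=n-O(1)$.

\section{Continuous Sampling}

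A \textit{partial continuous sampling method} $A$, on input $n$, writes bits on $2^n$ one-way output tapes. It succeeds if the tapes receive $2^n$ distinct infinite sequences, which form $A(n)$. This includes the interleaved format of \cite{Epstein21}.

For uniformly computable probability measures $P_n$ on $\IS$, define $\oD_n(\alpha|P)$ by probability bounded tests as before. For a single measure $P$, let $\D(\alpha|P)$ be the supremum of $\log(\m(x)/P(x))$ over the prefixes $x$ of $\alpha$. Here $P(x)$ is the measure of the cylinder of $x$.

Epstein \cite{Epstein21} asked for continuous bounds that match the discrete ones. For methods that succeed with probability 1, such bounds appear in \cite{Epstein22a}. They hold for partial methods too.\\

\begin{thr}
\label{thr:cont}
Theorem \ref{thr:discrete} holds for partial continuous sampling methods, with $\oD_n$ and $\D$ in place of $\od_n$ and $\d$.\\
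\end{thr}

\prf
For $x\in\FS$, let $G_x$ be the set of seeds on which some tape eventually begins with $x$. Apply Lemma \ref{lmm:cover}, indexed by strings, with $W(x)=2^rP_n(x)$. The resulting set $S=S_{n,r}$ satisfies (\ref{eq:small}).

Let $E$ be the set of successful seeds for which no member of $A(n)$ has a prefix in $S$. A seed in $E$ lies outside $G_S$. For all large $N$, it lies in $2^n$ of the sets $G_x$ with $\|x\|=N$. By Fatou's lemma and (ii),
\[
2^n\lambda(E)\leq\liminf_{N\rightarrow\infty}\sum_{\|x\|=N}\lambda(G_x\setminus G_S)\leq2^r.
\]
This is (\ref{eq:miss}). The rest of the proof is unchanged, except that $t(\alpha|n)$ is the supremum of $2^{r-1}$ over those $r$ for which $\alpha$ has a prefix in $S_{n,r}$, and the semi-measure for the second claim is defined on strings.\qed

\section{Completing Binary Predicates}

A finite binary predicate $\gamma$ maps a finite set $\Dom(\gamma)\subset\N$ to $\{0,1\}$. A complete extension of $\gamma$ is a function $g:\N\rightarrow\{0,1\}$ that agrees with $\gamma$ on $\Dom(\gamma)$. Its complexity $\K(g)$ is the length of a shortest program that computes it.\\

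\begin{thr}
\label{thr:pred}
If $k$ is the least complexity of a complete extension of a finite binary predicate $\gamma$, then
\[
k\lea|\Dom(\gamma)|+\I(\gamma:\ch)+\K(k|\gamma)+\K(k|\ch).
\]
\end{thr}

\prf
For $a\in\FS$, let $g_a$ be the predicate whose sequence of values is $a0^\infty$. For $r\in\Z$, let $G^r_a$ be the set of seeds that begin with a $U$-program for a pair $(\delta,r)$, where $\delta$ is a finite predicate extended by $g_a$. Apply Lemma \ref{lmm:cover} with $W=2^{-r}$ to obtain $S_r$.

The seeds for different $r$ are disjoint, so (i) gives $\sum_r2^{-r}|S_r|\leq1$. By the coding theorem, there is a constant $c\in\N$ with $\K(g_a)<r+c$ for all $a\in S_r$.

Call $\delta$ \textit{$r$-free} if no $g_a$ with $a\in S_r$ extends it. By (ii), for every $a$,
\[
\sum_{\delta\ r\text{-free}}[g_a\text{ extends }\delta]\,\m(\delta,r)\leq2^{-r}.
\]
Average this over all $a$ of length $N$, and let $N\rightarrow\infty$. We obtain
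\[
\sum_{\delta\ r\text{-free}}\m(\delta,r)\,2^{r-|\Dom(\delta)|}\leq1.
\]
The halting sequence decides whether $\delta$ is $r$-free, and $\gamma$ is $(k-c)$-free by the definition of $k$. The coding theorem gives
\[
\K(\gamma|k,\ch)\lea\K(\gamma,k)-k+|\Dom(\gamma)|.
\]
To finish, use $\K(\gamma|\ch)\lea\K(k|\ch)+\K(\gamma|k,\ch)$ and $\K(\gamma,k)\lea\K(\gamma)+\K(k|\gamma)$.\qed

\section{Discussion}

Theorem \ref{thr:opt} settles the error term for finite sets of numbers, as a function of the outlier level. Three questions remain.

First, our results do not subsume the inequalities of \cite{Levin16,Epstein21,Epstein23} that are stated with stochasticity, since $\Lambda(D)$ can be much smaller than $\I(D:\ch)$. That method can also charge $\K(s)$ only once for weighted sums, at the cost of other lower order terms, as in the Main Lemma of \cite{Levin16}. Corollary \ref{cor:compare} does so only for cardinalities. We do not know the best joint dependence on $s$ and $i$.

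Second, for infinite sequences we have sharpened the sampling bounds, but not the inequality of \cite{Epstein21} that involves the information between an infinite encoding of the sample and $\ch$. Its optimal error term is open.

Third, we have no lower bound matching Theorem \ref{thr:pred}. The sets in Lemma \ref{lmm:game} are not subcubes, so a different strategy for Alice would be needed.

\end{document}
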